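\documentclass[twoside,tbtags,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\QS}{\texttt{Quicksort}}

\begin{document}

\title[Bit Comparisons for Arbitrary Key Distributions]
{The Bit Complexity of Quicksort:\\ Arbitrary Key Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

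\begin{abstract}
Fill and Janson found the mean number of bit comparisons made by \QS\ on uniformly distributed keys. For a Poisson number of keys with a density in $L\log^4L$, they showed that the excess over the uniform case is governed by the entropy~$H$. We treat a fixed number $n$ of keys from an arbitrary continuous distribution. The excess always lies between $0$ and $2Hn\ln n$, and its ratio to $n\ln n$ always tends to $2H\le\infty$. Assuming only that $H<\infty$, we expand the number of bit comparisons to within $o(n)$, both in mean and almost surely. We also show that there is a limit law on the scale $n$ if and only if the cost of one comparison has a finite second moment, compute the limiting variance, and find the best moment condition for almost sure convergence.
\end{abstract}

\maketitle

\section{Introduction and summary}\label{S:intro}

When \QS\ compares two numbers by reading their binary expansions, it pays for each bit up to the first disagreement. Keys that are close together are the most likely to be compared, and also the most expensive. The total cost therefore depends on the fine structure of the key distribution, although the number of key comparisons does not. In this paper we determine this dependence without regularity assumptions.

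Let $X_1,X_2,\dots$ be independent keys with a continuous distribution $F$ on $(0,1)$. Let $b(x,y)$ be the position of the first bit in which $x$ and $y$ disagree, and put $b:=b(X_1,X_2)$. Let $B_n$ be the number of bit comparisons made in sorting $X_1,\dots,X_n$, and put $\mu_F(n):=\EE B_n\le\infty$. The pivot of each sublist is taken to be its earliest key, so all the $B_n$ are defined on one probability space. We write $\lg$ for $\log_2$ and $\gamma$ for Euler's constant.

For uniform keys, Fill and Janson \cite[Theorem 1.1]{FJ} proved that
\begin{equation}\label{unif}
\mu_\unif(n)=\Psi(n)+O(\log n),\qquad
\Psi(x):=x(\ln x)(\lg x)-c_1x\ln x+c_2x+\pi_xx.
\end{equation}
Here $c_1=(4-2\gamma-\ln2)/\ln2$, the constant $c_2\doteq6.872$ is also explicit, and, with $\beta:=2\pi/\ln2$,
\begin{equation}\label{pix}
\pi_x:=\sum_{k\ne0}\frac{i}{\pi k(-1-i\beta k)}\,\Gamma(-1-i\beta k)\,x^{i\beta k}
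\end{equation}
has period $1$ in $\lg x$. Define the entropy $H(F):=\int_0^1f\lg f\in[0,\infty]$ if $F$ has a density $f$, and $H(F):=\infty$ otherwise. They also proved \cite[Theorem 1.3]{FJ} that, for a Poisson($\lambda$) number of keys and under the hypothesis $\int f(\ln_+f)^4<\infty$, the mean exceeds its uniform counterpart by $2H(F)\lambda\ln\lambda+o(\lambda\log\lambda)$.

Our main theorem removes the hypothesis and the Poissonization, and supplies the linear term. For a finite binary word $w$ (possibly empty), let $I_w$ be the dyadic interval of numbers with prefix $w$, and let $p_w:=\PP(X_1\in I_w)$. Define tent functions $T_w$ and a measure $\nu$ on $(0,1)$ by
\begin{equation}\label{nu}
T_w(t):=\Bigl(\tfrac12|p_{w0}-p_{w1}|-\bigl|t-\tfrac12p_w\bigr|\Bigr)_+,\qquad
\nu(dt):=\sum_wT_w(t)\,\frac{dt}{t\ln2}.
\end{equation}
We shall see that $\nu$ has total mass $H(F)$. It records how much of the entropy is created at prefixes whose probability is of order $t$.

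\begin{theorem}\label{T:mean}
For every continuous $F$ and every $n\ge2$,
\begin{equation}\label{ineq}
\mu_\unif(n)\le\mu_F(n)\le\mu_\unif(n)+2H(F)\,n\ln n.
\end{equation}
Whether $H(F)$ is finite or not,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\mu_F(n)-\mu_\unif(n)}{n\ln n}=2H(F).
\end{equation}
If $H(F)<\infty$, then
\begin{equation}\label{expansion}
\begin{split}
\mu_F(n)&=n(\ln n)(\lg n)+[2H(F)-c_1]\,n\ln n\\
&\quad+\Bigl[c_2-2c_0H(F)-2R_F(n)+\int_0^1f(x)\,\pi_{nf(x)}\,dx\Bigr]n+o(n),
\end{split}
\end{equation}
where $c_0:=1-\gamma-\frac12\ln2$ and
\[
R_F(n):=\int\ln\min(n,1/t)\,\nu(dt)
\]
is nonnegative, nondecreasing, and $o(\log n)$.
\end{theorem}

No rate of convergence holds in \eqref{limit}, even for bounded densities (Remark~\ref{R:slow}). When $R_F$ is bounded, the linear term can be made more explicit. Let $F_k$ be the distribution whose density $f_k$ equals $2^kp_w$ on $I_w$ for each $w$ of length $|w|=k$.

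\begin{corollary}\label{C:linear}
Suppose that $F$ has a density with $\int f\ln^2f<\infty$, and let $\Sigma(F):=\sum_{k\ge0}[H(F)-H(F_k)]$. Then $\mu_F(n)=\mu_\unif(n)+2H(F)n\ln n+O(n)$ if and only if $\Sigma(F)<\infty$. In that case, with $\Psi(0):=0$,
\[
\mu_F(n)=\int_0^1\Psi(nf(x))\,dx-(2\ln2)\,\Sigma(F)\,n+o(n).
\]
\end{corollary}

We next ask how far $B_n$ is from its mean. When $\EE B_n<\infty$, put
\[
Y_n:=(B_n-\EE B_n)/n.
\]
Let $\sigma^2:=7-\frac23\pi^2\doteq0.4203$ and $\sigma_0^2:=\frac13\pi^2-3\doteq0.2899$. With $H_k$ denoting the $k$th harmonic number, let
\begin{equation}\label{rho}
\rho(z):=\sum_{k=2}^\infty\frac{2\,[H_{k+1}+(k+1)^{-1}-2]}{k(k+1)(k+2)}\,z^k,\qquad0\le z\le1.
\end{equation}

\begin{theorem}\label{T:law}
Let $F$ be continuous.

\textup{(a)} For $2\le p<\infty$, the variables $Y_n$ are defined and converge in $L^p$, to a limit $Y$, if and only if $\EE b^p<\infty$.

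\textup{(b)} If $\EE b^2=\infty$, then $(B_n-a_n)/n$ has no tight subsequence, for any choice of constants $a_n$.

\textup{(c)} If $\EE b^2<\infty$, then $\Var Y=\lim n^{-2}\,\Var B_n$ is given by \eqref{varY} below, and
\[
\sigma_0^2\,\EE b^2\le\Var Y\le\sigma^2\,\EE b^2.
\]
For uniform keys,
\begin{equation}\label{varunif}
\Var Y=2+\frac83\Bigl[5-\frac{\pi^2}2+\sum_{a=1}^\infty4^{-\lfloor\lg a\rfloor}\rho\Bigl(\frac1{a+1}\Bigr)\Bigr]\doteq2.191.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:as}
\textup{(a)} If $H(F)<\infty$, or if $\EE[b^2\ln\ln(b+2)]<\infty$, then $\EE b^2<\infty$ and $Y_n\to Y$ almost surely.

\textup{(b)} For every nondecreasing $\psi\ge1$ with $\psi(x)=o(\log\log x)$, there is a continuous $F$ with $\EE[b^2\psi(b)]<\infty$ for which $Y_n$ almost surely diverges.
\end{theorem}

Thus finite entropy alone implies that, almost surely, $B_n$ equals $nY$ plus the right side of \eqref{expansion}. Theorem~\ref{T:as} identifies the best moment condition for almost sure convergence. We do not characterize all the distributions for which such convergence holds.

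Section~\ref{S:review} collects known facts. In Section~\ref{S:exact} we express the mean exactly as an integral against $\nu$, and deduce \eqref{ineq} and \eqref{limit}. Section~\ref{S:asy} treats the linear term, and gives a criterion for the leading term that also covers infinite entropy. Section~\ref{S:fixed} bounds the fluctuations of the cost, from both sides, for an arbitrary fixed set of keys. Theorems~\ref{T:law} and~\ref{T:as} are proved in Sections~\ref{S:law} and~\ref{S:as}.

\begin{Remark}
The proofs of Theorem~\ref{T:law} and of the moment criterion in Theorem~\ref{T:as}(a) use only that the sets $I_w$ are nested or disjoint intervals. They therefore apply to symbol comparisons over any finite alphabet.
\end{Remark}

\begin{Remark}\label{R:lit}
Apart from \cite{FJ}, the closest earlier work is the following.
\begin{itemize}
\item Vall\'ee, Cl\'ement, Fill and Flajolet \cite{VCFF} (see also \cite{CNV}) gave an exact formula for the mean for general sources. They expanded it through order $n$ under ``tameness'' assumptions on the analytic continuation of $\sum_wp_w^s$. Our results need no continuation; see also Proposition~\ref{P:lead}.
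\item Seidel \cite{Seidel} expressed the mean cost for a fixed set of strings in terms of their trie, and obtained from this an elementary analysis for random strings. Proposition~\ref{P:fixed} adopts his point of view for the higher moments.
\item Fill \cite{Fill} proved $L^p$-convergence in the Poisson model when $\sum_k\PP(b>k)^{1/p}<\infty$, and for fixed $n$ under a stronger hypothesis. His condition implies $\EE b^p<\infty$ but not conversely: consider $\PP(b>k)\asymp k^{-p}(\log k)^{-3/2}$. He asked when the convergence is almost sure \cite[Remark 3.2(f)]{Fill}.
\item Under Fill's condition, Bindjeme and Fill \cite{BF} proved that $\Var Y\ge\sigma^2$. They left the value of $\Var Y$ open, even for uniform keys.
\end{itemize}
\end{Remark}

\section{Review: key comparisons and prefixes}\label{S:review}

Throughout, $c$ and $C$ are positive absolute constants and $C_p$ depends only on $p$. Their values may change from line to line. We put
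\[
\eta(x):=-x\ln x-(1-x)\ln(1-x),
\]
so that $0\le\eta\le\ln2$ on $[0,1]$ and $\int_0^1\eta=\frac12$.

Given the set $\{X_1,\dots,X_n\}$, the keys arrive in uniformly random order. The event $C_{ij}$ that the keys of ranks $i<j$ are compared occurs exactly when one of them is the earliest of those with ranks in $[i,j]$. Hence $\PP(C_{ij})=2/(j-i+1)$. The number $K_m$ of key comparisons for $m$ keys has mean $\kappa_m=2(m+1)H_m-4m$, so that
\begin{equation}\label{kappa}
\kappa_m-\kappa_{m-1}=\sum_{r=1}^{m-1}\frac2{r+1},
\end{equation}
and $\Var K_m\sim\sigma^2m^2$; see \cite[Sections 2--3]{FJ}. R\'egnier \cite{Regnier} proved that $(K_m-\kappa_m)/m$ converges almost surely.

Let $N_w=N_w(n)$ be the number of the first $n$ keys that lie in $I_w$, and let $S_w(n)$ be the number of key comparisons among them. By the description of $C_{ij}$, this is the number of comparisons that \QS\ would make on these $N_w$ keys alone. Since $b(x,y)$ counts the words $w$ with $x,y\in I_w$, we have the decomposition used in \cite{FJ,Fill}:
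\begin{equation}\label{decomp}
B_n=\sum_wS_w(n).
\end{equation}
For the same reason,
\begin{equation}\label{bmom}
q_k:=\PP(b>k)=\sum_{|w|=k}p_w^2,\qquad\EE b^2=\sum_w(2|w|+1)\,p_w^2.
\end{equation}
Continuity of $F$ gives $q_k\to0$.

The densities $f_k$ form a martingale under Lebesgue measure, and $f_k\to f$ almost everywhere and in $L^1$ if $F$ has density $f$. In all cases
\begin{equation}\label{Hk}
0=H(F_0)\le H(F_k)\uparrow H(F).
\end{equation}
Indeed, Jensen's inequality gives the monotonicity and $H(F_k)\le H(F)$. If the limit is finite, then $(f_k)$ is uniformly integrable, so $F$ has a density and Fatou's lemma gives the reverse inequality.

\section{An exact formula for the mean}\label{S:exact}

For a function $g$ on $[0,1]$ put $\delta_wg:=g(p_{w0})+g(p_{w1})-2g(p_w/2)$. Both the entropy and the excess cost are sums of such second differences.

\begin{lemma}\label{L:gap}
The total mass of $\nu$ is $H(F)$. Let $g$ be continuous on $[0,1]$ and $C^2$ on $(0,1]$. If $g$ is convex, or if $H(F)<\infty$ and $tg''(t)$ is bounded, then
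\begin{equation}\label{gap}
\sum_w\delta_wg=(\ln2)\int tg''(t)\,\nu(dt).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula at $p_w/2$ gives $\delta_wg=\int_0^1T_w(t)g''(t)\,dt$. (If $p_{w0}p_{w1}=0$, pass to the limit from narrower tents.) For convex $g$, summation over $w$ gives \eqref{gap}. For $g(t)=t\ln t$ we have $tg''(t)=1$ and
\[
\sum_{|w|=k}\delta_wg=(\ln2)[H(F_{k+1})-H(F_k)],
\]
so $\nu$ has mass $H(F)$ by \eqref{Hk}. The remaining case now follows from Fubini's theorem.
\end{proof}

Let $N$ have the binomial distribution $\Bin(n,t)$, and define
\[
\theta_n(t):=\frac{\EE(N-1)_+}{nt}=1-\frac{1-(1-t)^n}{nt},\qquad
V_n(t):=(\ln2)\sum_{j=0}^\infty\theta_n(2^{-j}t).
\]
Note that
\begin{equation}\label{thetabd}
\Bigl(1-\frac1{nt}\Bigr)_+\le\theta_n(t)\le\min(1,nt).
\end{equation}

\begin{proposition}\label{P:exact}
For every continuous $F$ and every $n\ge2$,
\begin{equation}\label{exact}
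\mu_F(n)=\mu_\unif(n)+2n\int V_n(t)\,\nu(dt).
\end{equation}
\end{proposition}

\begin{proof}
Put $\phi_n(t):=\EE\kappa_N$, so that $\mu_F(n)=\sum_w\phi_n(p_w)$ by \eqref{decomp}. We have $0\le\phi_n(t)\le\binom n2t^2$. By \eqref{kappa}, $\kappa_m-2\kappa_{m-1}+\kappa_{m-2}=2/m$, and therefore
\begin{equation}\label{phi2}
\phi_n''(t)=n(n-1)\sum_{m=2}^n\frac2m\binom{n-2}{m-2}t^{m-2}(1-t)^{n-m}
=\frac{2n\,\theta_n(t)}t.
\end{equation}
The function $\Phi_n(t):=\sum_{j\ge0}2^j\phi_n(2^{-j}t)$ thus satisfies
\[
t\Phi_n''(t)=\frac{2n}{\ln2}V_n(t),\qquad
\Phi_n(t)=\phi_n(t)+2\Phi_n(t/2),\qquad0\le\Phi_n(t)\le n^2t^2.
\]
Since $F_k$ is uniform within each $I_w$ with $|w|=k$,
\[
\mu_{F_k}(n)=\sum_{|w|<k}\phi_n(p_w)+\sum_{|w|=k}\Phi_n(p_w).
\]
The last sum is at most $n^2q_k$, so $\mu_{F_k}(n)\to\mu_F(n)$ as $k\to\infty$. Also $\mu_{F_{k+1}}(n)-\mu_{F_k}(n)=\sum_{|w|=k}\delta_w\Phi_n$. Hence $\mu_F(n)-\mu_\unif(n)=\sum_w\delta_w\Phi_n$, and Lemma~\ref{L:gap} applies.
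\end{proof}

\begin{lemma}\label{L:V}
For $0<t\le1$ we have $\ln_+(nt/4)\le V_n(t)\le\ln n$.
\end{lemma}

\begin{proof}
Clearly $V_n\ge0$. If $nt\ge1$, then by \eqref{thetabd} the terms $\theta_n(2^{-j}t)$ with $0\le j\le\lg(nt)$ have sum at least $\lg(nt)-2$. This proves the lower bound.

For the upper bound, put
\[
G(t):=\frac{\EE(N\ln N)}{nt}=\EE\ln\bigl(1+\Bin(n-1,t)\bigr)\in[0,\ln n].
\]
Given $N$, let $N'$ be $\Bin(N,\frac12)$. Then both $N'$ and $N-N'$ are $\Bin(n,t/2)$. The expansion
\[
\ln2-\eta\Bigl(\frac{1+y}2\Bigr)=\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)}\le y^2\ln2\qquad(|y|\le1)
\]
shows that $\eta(x)\ge(4\ln2)\,x(1-x)$. Since $\EE[N'(N-N')\mid N]=N(N-1)/4$, we get
\[
nt\,[G(t)-G(t/2)]=\EE[N\eta(N'/N);\,N\ge1]\ge(\ln2)\,\EE(N-1)_+.
\]
Thus $(\ln2)\theta_n(t)\le G(t)-G(t/2)$. Telescoping gives $V_n(t)\le G(t)\le\ln n$.
\end{proof}

Now \eqref{ineq} follows from \eqref{exact} and Lemmas~\ref{L:gap} and~\ref{L:V}. Moreover $V_n(t)/\ln n\to1$ for each $t$. By Fatou's lemma the lower limit in \eqref{limit} is at least $2H(F)$, and together with \eqref{ineq} this proves \eqref{limit}.

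\section{Asymptotics for the mean}\label{S:asy}

\subsection{Finite entropy}

\begin{proof}[Proof of \eqref{expansion}]
Let $\theta(x):=(e^{-x}-1+x)/x$ and $V(x):=(\ln2)\sum_{j\ge0}\theta(2^{-j}x)$. The elementary bound $0\le e^{-nt}-(1-t)^n\le nt^2e^{-nt}$ gives, uniformly in $t\in(0,1]$,
\[
|V_n(t)-V(nt)|\le\sum_{j\ge0}2^{-j}t\,e^{-n2^{-j}t}=O(1/n).
\]
The harmonic sum $V$ has Mellin transform $(\ln2)\Gamma(s-1)/(1-2^s)$ in the strip $-1<\operatorname{Re}s<0$. Its poles with $0\le\operatorname{Re}s\le\frac12$ are a double pole at $0$ and simple poles at $-i\beta k$, $k\ne0$. The gamma factor decays exponentially in the vertical direction, so we may shift the inversion contour in the standard way \cite{FGD}. As $x\to\infty$ this gives
\[
V(x)=\ln x-c_0+\omega(x)+O(x^{-1/2}),\qquad
\omega(x):=\sum_{k\ne0}\Gamma(-1-i\beta k)\,x^{i\beta k}.
\]
Hence $V(x)-\ln_+x+c_0-\omega(x)$ is bounded on $(0,\infty)$ and vanishes at infinity. The measure $\nu$ is finite, and $\ln_+(nt)=\ln n-\ln\min(n,1/t)$. Dominated convergence therefore gives $R_F(n)=o(\log n)$ and
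\begin{equation}\label{intV}
\int V_n\,d\nu=H(F)(\ln n-c_0)-R_F(n)+\int\omega(nt)\,\nu(dt)+o(1).
\end{equation}

To evaluate the last integral, apply Lemma~\ref{L:gap} to the Lipschitz function $g(t):=t\pi_{nt}$, $t\ge0$. Termwise differentiation of \eqref{pix} gives $tg''(t)=2\omega(nt)/\ln2$. Since $2g(t/2)=g(t)$, the sum in \eqref{gap} telescopes:
\[
2\int\omega(nt)\,\nu(dt)=\lim_{k\to\infty}\sum_{|w|=k}g(p_w)-g(1)
=\lim_{k\to\infty}\int_0^1g(f_k)-\pi_n=\int_0^1g(f)-\pi_n.
\]
Combine this with \eqref{intV}, \eqref{exact} and \eqref{unif}.
\end{proof}

Theorem~\ref{T:mean} is now proved.

\begin{proof}[Proof of Corollary~\ref{C:linear}]
The function $g(t):=t\ln t-\frac12t\ln^2t$ has $tg''(t)=\ln(1/t)\ge0$. Put $L_k:=\int f_k\ln^2f_k$. Substituting $p_w=2^{-|w|}f_{|w|}$ on $I_w$, we find
\[
\sum_{|w|=k}\delta_wg=[\ln2+(k+1)\ln^22]\,[H(F_{k+1})-H(F_k)]-\tfrac12(L_{k+1}-L_k).
\]
The function $x(\ln_+x)^2$ is convex, so by the conditional Jensen inequality the functions $f_k\ln^2f_k$ are uniformly integrable. Thus $L_k\to\int f\ln^2f$. Summing over $k$ and using Lemma~\ref{L:gap},
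\[
\lim_{n\to\infty}R_F(n)=\int\ln(1/t)\,\nu(dt)=H(F)+(\ln2)\Sigma(F)-\frac1{2\ln2}\int f\ln^2f.
\]
Both assertions now follow from \eqref{expansion}, because $2c_0+2=c_1\ln2$.
\end{proof}

\begin{Remark}\label{R:slow}
Let the bits of a key be independent, and fair except that bit number $k_j$ equals $1$ with probability $\frac12(1+2^{-j})$, for $j\ge1$. The density then lies between two positive absolute constants. The words of length $k_j-1$ contribute to $\nu$ a mass $d_j>0$ that depends only on $j$ and is carried by $(0,C2^{-k_j}]$. Hence $R_F(n)\ge d_j\ln(n/C)$ for $n=2^{k_j}$. Given any $\eps_n\to0$, we can therefore choose the $k_j$ so that $R_F(n)\ge\eps_n\ln n$ infinitely often.
\end{Remark}

\subsection{The leading term in general}

For singular $F$ the leading term may change. A routine Tauberian argument shows exactly when it has the form found in \cite{VCFF} for tame sources.

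\begin{proposition}\label{P:lead}
Let $F$ be continuous and $0<h<\infty$. Then $\mu_F(n)\sim h^{-1}n\ln^2n$ if and only if $(s-1)\sum_wp_w^s\to1/h$ as $s\downarrow1$ through real values.
\end{proposition}

\begin{proof}
Let $M(x):=\sum_wp_w\one[p_w\ge e^{-x}]$. By Karamata's theorem and the monotone density theorem \cite[Section XIII.5]{Feller}, the second condition is equivalent to each of $M(x)\sim x/h$ and $\int_0^xM\sim x^2/(2h)$. Integrating \eqref{phi2} twice and using \eqref{thetabd}, we get
\[
\phi_n(t)=2nt\ln_+(nt)+O\bigl(nt\min(1,nt)\bigr).
\]
In particular $\mu_F(n)\ge\frac12n(\ln n)M(\frac12\ln n)$ for large $n$. So either condition implies $M(x)=O(1+x)$, and then
\[
\mu_F(n)=2n\int_0^{\ln n}\!M+O\Bigl(n\int_0^\infty\!M(x+\ln n)e^{-x}\,dx\Bigr)
=2n\int_0^{\ln n}\!M+O(n\log n).
\]
The equivalence follows.
\end{proof}

\section{Fluctuations for a fixed set of keys}\label{S:fixed}

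In this section the only randomness is the order of arrival. We identify the keys with their ranks.

\begin{proposition}\label{P:fixed}
Let $\cJ$ be a finite multiset of intervals of $\{1,\dots,n\}$, any two of which are nested or disjoint. Let $b_{ij}$ be the number of members of $\cJ$ containing both $i$ and $j$, and put
\[
Z:=\sum_{i<j}b_{ij}\one[C_{ij}],\qquad Q:=\sum_{j\ge i+2}b_{ij}^2.
\]
Then, for $2\le p<\infty$,
\[
c\sqrt Q\le\|Z-\EE Z\|_2\le\|Z-\EE Z\|_p\le C_p\sqrt Q.
\]
\end{proposition}

\begin{proof}
Call a maximal interval of ranks not yet used as pivots a \emph{block}. Run the algorithm in $n$ steps, each of which chooses a uniformly random pivot from the leftmost block. Let $\Delta_1,\dots,\Delta_n$ be the increments of the corresponding Doob martingale of $Z$.

For an interval $I$ of size $m$, and $j\in I$ with $l$ elements of $I$ to its left, put
\[
t_I(j):=m-1+\kappa_l+\kappa_{m-1-l}-\kappa_m.
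\]
Put $t_I(j):=0$ for $j\notin I$. Sorting a block $G$ requires on average $\kappa_{|G\cap J|}$ comparisons within $J$. So the choice of pivot $j$ in block $G$ produces the increment
\[
\Delta(G,j)=\sum_{J\in\cJ}t_{G\cap J}(j).
\]
On $I$ the function $t_I$ is symmetric, has sum zero, and is strictly convex by \eqref{kappa}. Moreover $|t_I|\le m-1$. Indeed, $\kappa_m-\kappa_l-\kappa_{m-1-l}$ is the sum of $2/(k-i+1)$ over the pairs $i<k$ in $I$ with $i\le j\le k$, and each of the $m-1$ values of $k-i$ contributes at most~$2$.

\smallskip
(a) \emph{Lower bound.} If $I'\subseteq I$, then $\sum_jt_I(j)t_{I'}(j)\ge0$. This inequality is due to Bindjeme and Fill \cite{BF}; here is a short proof. The sum is unchanged if on $I'$ we average $t_I$ with its reflection about the midpoint of $I'$. Both factors are then nondecreasing functions of the distance from that midpoint, and Chebyshev's sum inequality applies.

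Let $G=[i,k]$ have size $m$. Expanding the square and keeping only those members of $\cJ$ that contain $G$, we obtain
\[
\frac1m\sum_{j\in G}\Delta(G,j)^2\ge b_{ik}^2\,\tau_m,\qquad\tau_m:=\frac1m\sum_{j\in G}t_G(j)^2.
\]
We have $\tau_m>0$ for $m\ge3$, and $\tau_m/m^2\to\int_0^1(1-2\eta)^2>0$. So $\tau_m\ge cm^2$ for $m\ge3$. The interval $G$ occurs as a block exactly when its (at most two) outer neighbors arrive before all its elements. This has probability at least $2/[(m+1)(m+2)]$. Summing over $G$ gives $\Var Z=\sum_l\EE\Delta_l^2\ge cQ$.

\smallskip
(b) \emph{Upper bound.} Members of $\cJ$ of size at most $2$ add a constant to $Z$ and nothing to $Q$, so we discard them. Then $b_{i,i+1}\le b_{i-1,i+1}+b_{i,i+2}$, where terms out of range are zero. Hence $\bar Q:=\sum_{i<j}b_{ij}^2\le5Q$. We prove the bound with $\bar Q$ in place of $Q$, and for this no restriction on sizes is needed.

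Let $G_j$ be the block from which $j$ is chosen. Since $|t_I|\le|I|-1$,
\[
|\Delta(G_j,j)|\le\sum_{i\in G_j,\ i\ne j}b_{ij}=W_j^-+W_j^+,
\]
where $W_j^-$ and $W_j^+$ collect the terms with $i<j$ and $i>j$. Fix $j$, and put $e_r:=b_{j,j+r}$ and $s_r:=e_1+\dots+e_r$. Then $W_j^+=s_L$, where $L$ is the number of elements of $G_j$ to the right of $j$. For $1\le r\le n-j$ we have $\PP(L\ge r)=1/(r+1)$, and so $\PP(L=r)\ge1/(6r^2)$. By H\"older's inequality,
\[
\EE s_L^p=\sum_r\frac{s_r^p-s_{r-1}^p}{r+1}\le p\sum_r\frac{s_r^{p-1}e_r}r
\le p\Bigl(\sum_r\frac{s_r^p}{r^2}\Bigr)^{1-1/p}\Bigl(\sum_rr^{p-2}e_r^p\Bigr)^{1/p}.
\]
Since $\sum_rs_r^p/r^2\le6\,\EE s_L^p$, this yields the Hardy-type inequality $\EE s_L^p\le C_p\sum_rr^{p-2}e_r^p$. Every pair of ranks in $[j,j+r]$ has cost at least $e_r$, so $r^2e_r^2\le2\bar Q$. Therefore
\[
\EE(W_j^+)^p\le C_p\bar Q^{\,p/2-1}\sum_rb_{j,j+r}^2.
\]
Treating $W_j^-$ in the same way and summing over $j$, we get
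\begin{equation}\label{increments}
\sum_l\EE|\Delta_l|^p\le C_p\bar Q^{\,p/2}.
\end{equation}

Let $v_l$ be the conditional variance of $\Delta_l$ given the first $l-1$ steps. Apply \eqref{increments} with $p=2$ to each block remaining after those steps, with $\cJ$ restricted to the block. This shows that the conditional mean of $v_l+\dots+v_n$ is at most $C\bar Q$. Successive conditioning then gives, for integers $k\ge1$,
\[
\EE\Bigl(\sum_lv_l\Bigr)^k\le k!\sum_{l_1\le\dots\le l_k}\EE(v_{l_1}\cdots v_{l_k})\le k!\,(C\bar Q)^k.
\]
The result follows from this, \eqref{increments}, and the Burkholder--Rosenthal inequality \cite{Burkholder}:
\[
\EE|Z-\EE Z|^p\le C_p\Bigl[\EE\Bigl(\sum_lv_l\Bigr)^{p/2}+\sum_l\EE|\Delta_l|^p\Bigr].\qedhere
\]
\end{proof}

Given the set of keys, the rank sets of those $I_w$ with $N_w\ge2$ form a multiset $\cJ$ of the required kind, and then $Z=B_n$. The proposition applies equally to any subsum of \eqref{decomp}.

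\section{Limiting distribution and variance}\label{S:law}

\subsection{Convergence}

As in \cite{Fill}, we apply R\'egnier's theorem to each prefix. The new ingredient is the following bound for the long prefixes taken together.

\begin{lemma}\label{L:tail}
Let $p\ge2$ and $\EE b^p<\infty$, and put $B_{n,k}:=\sum_{|w|\ge k}S_w(n)$. Then
\[
\|B_{n,k}-\EE B_{n,k}\|_p\le C_p\,n\,\|(b-k)_+\|_p.
\]
\end{lemma}

\begin{proof}
The conditional mean of $B_{n,k}$ given the set of keys is $A_n:=\sum_{|w|\ge k}\kappa_{N_w(n)}$. By Proposition~\ref{P:fixed} and Minkowski's inequality,
\[
\|B_{n,k}-A_n\|_p^2\le C_p\Bigl\|\sum_{i<j\le n}(b(X_i,X_j)-k)_+^2\Bigr\|_{p/2}\le C_p\,n^2\|(b-k)_+\|_p^2.
\]
Let $e_1\ge\dots\ge e_{n-1}$ be the numbers $(b(X_i,X_n)-k)_+$, $i<n$, in decreasing order. By \eqref{kappa} and H\"older's inequality,
\[
0\le A_n-A_{n-1}=\sum_{r=1}^{n-1}\frac{2e_r}{r+1}\le C_p\Bigl(\sum_re_r^p\Bigr)^{1/p}.
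\]
Thus $\|A_n-A_{n-1}\|_p\le C_pn^{1/p}\|(b-k)_+\|_p$. Now reveal $X_1,\dots,X_n$ in turn. The $i$th increment of the Doob martingale of $A_n$ is unchanged if we subtract from $A_n$ its value with $X_i$ omitted. By symmetry, this increment has $L^p$-norm at most $2\|A_n-A_{n-1}\|_p$. Burkholder's square function inequality \cite{Burkholder} and Minkowski's inequality give
\[
\|A_n-\EE A_n\|_p\le C_p\,n^{1/2+1/p}\|(b-k)_+\|_p,
\]
which suffices because $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:law}\textup{(a)}]
The condition is necessary because $B_n\ge b$ for $n\ge2$.

Conversely, fix $w$ with $p_w>0$. R\'egnier's theorem, applied to the keys in $I_w$, and the strong law for $N_w$ show that
\begin{equation}\label{Yw}
(S_w(n)-\kappa_{N_w})/n\to Y^w
\end{equation}
almost surely, for some $Y^w$. The left side is bounded in every $L^p$ by Proposition~\ref{P:fixed}, so \eqref{Yw} holds in every $L^p$. Also $\|\kappa_{N_w}-\EE\kappa_{N_w}\|_p=O(\sqrt n\log n)$, because $N_w$ is binomial and the increments \eqref{kappa} are $O(\log n)$. Hence, for each $k$, the contribution of the words with $|w|<k$ to $Y_n$ converges in $L^p$ to $\sum_{|w|<k}Y^w$. By Lemma~\ref{L:tail}, the rest of $Y_n$ tends to $0$ in $L^p$ as $k\to\infty$, uniformly in $n$. Therefore
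\begin{equation}\label{Ysum}
Y_n\to Y:=\lim_{k\to\infty}\sum_{|w|<k}Y^w,
\end{equation}
with both limits in $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:law}\textup{(b)}]
Condition on the set of keys. Let $s_n$ be the conditional standard deviation of $B_n$, and let $Q_n$ be the corresponding value of $Q$. For every real $a$, the conditional norms satisfy $\|B_n-a\|_2\ge s_n$ and, by both halves of Proposition~\ref{P:fixed}, $\|B_n-a\|_4\le C\|B_n-a\|_2$. The Paley--Zygmund inequality, applied to $(B_n-a)^2$, shows that $|B_n-a|\ge s_n/2$ with conditional probability at least $c$.

On the other hand, $s_n^2\ge cQ_n$, and for every $k$
\[
\frac{Q_n}{n^2}\ge\frac1{n^2}\sum_{|w|<k}(2|w|+1)\Bigl[\binom{N_w}2-N_w\Bigr]\to\frac12\sum_{|w|<k}(2|w|+1)p_w^2\quad\text{a.s.}
\]
If $\EE b^2=\infty$, then \eqref{bmom} gives $s_n/n\to\infty$ almost surely. So $\liminf_n\PP(|B_n-a_n|>Mn)\ge c$ for every $M$.
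\end{proof}

\subsection{The variance}

Write $u\prec w$ if $u$ is a proper prefix of $w$. In that case, let $\ell^-_{uw}$ and $\ell^+_{uw}$ be the probabilities of the parts of $I_u$ to the left and to the right of $I_w$, and put $z^\pm_{uw}:=p_w/(p_w+\ell^\pm_{uw})$. Words with $p_w=0$ are ignored.

\begin{lemma}\label{L:cov}
We have $\Var Y^w=\sigma^2p_w^2$, and $\Cov(Y^u,Y^w)=0$ if $I_u$ and $I_w$ are disjoint. If $u\prec w$, then
\[
\Cov(Y^u,Y^w)=p_w^2\,\bigl[\sigma_0^2+\rho(z^-_{uw})+\rho(z^+_{uw})\bigr].
\]
\end{lemma}

\begin{proof}
The conditional covariance of $S_u(n)$ and $S_w(n)$, given the set of keys, is bounded in absolute value by $Cn^2$. By \eqref{Yw} it is enough to find its almost sure limit after division by $n^2$. The first two assertions are then clear.

Let $u\prec w$. Number the keys in $I_w$ as $1,\dots,m$, and those in $I_u$ as $1-a^-,\dots,m+a^+$. We must sum the covariances of $\one[C_{ij}]$ and $\one[C_{kl}]$ over all pairs $i<j$ in $I_u$ and $1\le k<l\le m$. The pairs with $i,j\in[1,m]$ contribute $\Var K_m$. The two events are independent if $[k,l]$ is disjoint from $[i,j]$ or lies in its interior. There remain the terms with $i\le0$ and $k\le j\le l$, whose sum we call $\chi(m,a^-)$, and their mirror images, whose sum is $\chi(m,a^+)$.

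For such a term put $A:=j-i+1$, $B:=l-k+1$ and $L:=l-i+1\ge\max(A,B)$. If $k<j<l$, both events can occur only when the earliest key in $[i,l]$ is $i$ or $l$. The covariance is therefore
\begin{equation}\label{overlap}
\frac2{LB}+\frac2{LA}-\frac4{AB}.
\end{equation}
If $j=k$ or $j=l$, both events occur when $j$ is the earliest, and the same reasoning gives the covariance $1/L+O(1/(AB))$.

Let $m\to\infty$ with $a/m\to\alpha<\infty$. The error terms just mentioned contribute $O(m\log^2m)$ to $\chi(m,a)$. Write $(i,k,j,l)=m(-t,v,x,y)$. The remaining terms form Riemann sums, dominated by multiples of the integrable functions $1/[(x+t)(y-v)]$ (on $v<x<y$) and $1/(y+t)$. Hence $m^{-2}\chi(m,a)\to\int_0^\alpha\xi(t)\,dt$, where
\begin{equation}\label{xi}
\begin{split}
\xi(t):=2\int_0^1\frac{y\,dy}{y+t}+\iiint\limits_{0<v<x<y<1}
\Bigl[&\frac2{(y+t)(y-v)}+\frac2{(y+t)(x+t)}\\
&-\frac4{(x+t)(y-v)}\Bigr]\,dv\,dx\,dy.
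\end{split}
\end{equation}
In Appendix~\ref{S:app} we show that
\begin{equation}\label{xirho}
\int_0^\alpha\xi(t)\,dt=\rho\Bigl(\frac1{1+\alpha}\Bigr)-\rho(1),\qquad\rho(1)=5-\frac{\pi^2}2.
\end{equation}
Almost surely $m/n\to p_w$ and $a^\pm/m\to\ell^\pm_{uw}/p_w$. Since $\sigma^2-2\rho(1)=\sigma_0^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:law}\textup{(c)}]
By \eqref{Ysum} and Lemma~\ref{L:cov},
\begin{equation}\label{varY}
\Var Y=\sum_wp_w^2\Bigl\{\sigma^2+2\sum_{u\prec w}\bigl[\sigma_0^2+\rho(z^-_{uw})+\rho(z^+_{uw})\bigr]\Bigr\}.
\end{equation}
The coefficients in \eqref{rho} are positive, so each square bracket lies between $\sigma_0^2$ and $\sigma^2$. The stated bounds now follow from \eqref{bmom}.

In the uniform case $\sum_up_u^2=2$. As $w$ runs through the extensions of $u$ by $l$ bits, each of $\ell^\pm_{uw}/p_w$ runs through $0,\dots,2^l-1$. Hence
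\[
\Var Y=2\sigma^2+4\sum_{l\ge1}4^{-l}\sum_{a=0}^{2^l-1}\Bigl[\sigma_0^2+2\rho\Bigl(\frac1{a+1}\Bigr)\Bigr].
\]
Since $2\sigma^2+4\sigma_0^2=2$, interchanging the sums gives \eqref{varunif}.
\end{proof}

\section{Almost sure convergence}\label{S:as}

\subsection{Reduction to nearest neighbors}

We pass to the uniform variables $U_i:=F(X_i)$, where $F$ also denotes the distribution function. Each $I_w$ corresponds to an interval $J_w$ of length $p_w$. Let $\tilde b(u,v)$ be the number of words $w$ with $u,v\in J_w$, so that $b(X_i,X_j)=\tilde b(U_i,U_j)$ almost surely.

Let $\cF_n:=\sigma(U_1,\dots,U_n)$. Call an adapted integrable sequence $(D_n)$ \emph{good} if
\[
\sum_{i\le n}\bigl(D_i-\EE[D_i\mid\cF_{i-1}]\bigr)=o(n)\quad\text{a.s.}
\]
Finite sums of good sequences are good. By martingale convergence and Kronecker's lemma, $(D_n)$ is good if
\begin{equation}\label{good}
\sum_nn^{-1}\,\EE|D_n|<\infty\qquad\text{or}\qquad\sum_nn^{-2}\,\EE D_n^2<\infty.
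\end{equation}
Let $\Lambda_n^+$ be the cost of comparing $U_n$ with its nearest neighbor on the right among $U_1,\dots,U_{n-1}$, or $0$ if there is none. Define $\Lambda_n^-$ similarly on the left.

\begin{lemma}\label{L:reduce}
If $\EE b^2<\infty$ and both $(\Lambda_n^+)$ and $(\Lambda_n^-)$ are good, then $Y_n\to Y$ almost surely.
\end{lemma}

\begin{proof}
Put $D_n:=B_n-B_{n-1}$ and $P_n:=\EE[D_{n+1}\mid\cF_n]$. Then
\[
Y_n=\frac1n\sum_{i\le n}(D_i-P_{i-1})+\frac1n\sum_{i<n}(P_i-\EE P_i).
\]
We show that $(D_n)$ is good and that the second average converges almost surely. The limit must then be $Y$. For $0<s<1-u$ write $e_u(s):=\tilde b(u,u+s)$, so that $\iint e_u(s)^2\,ds\,du=\frac12\EE b^2$.

\smallskip
(a) Let $\Lambda_{n,r}$ be the cost of comparing $U_n$ with its $r$th neighbor on the right, or $0$ if there is none. That comparison takes place exactly when this neighbor is the earliest of the $r$ nearest ones on the right. Given $U_n$ and the set of earlier keys, these record events are independent, with probabilities $1/r$. So the contribution $D_n'$ to $D_n$ of the right neighbors with $r\ge2$ satisfies
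\[
\EE(D_n')^2\le\EE\Bigl[\Bigl(\sum_{r\ge2}\frac{\Lambda_{n,r}}r\Bigr)^2+\sum_{r\ge2}\frac{\Lambda_{n,r}^2}r\Bigr]
\le C\sum_{r\ge2}r^{-1/2}\,\EE\Lambda_{n,r}^2,
\]
by the Cauchy--Schwarz inequality. Now
\[
\EE\Lambda_{n,r}^2=\iint e_u(s)^2\,(n-1)\,\PP\bigl(\Bin(n-2,s)=r-1\bigr)\,ds\,du.
\]
The negative binomial series gives $\sum_{N\ge1}N^{-1}\PP(\Bin(N,s)=r-1)=1/(r-1)$ for $r\ge2$. Hence $\sum_nn^{-2}\EE(D_n')^2\le C\,\EE b^2$, and $(D_n')$ is good. The same holds on the left. The terms with $r=1$ are $\Lambda_n^\pm$, so $(D_n)$ is good.

\smallskip
(b) Let $G_n$ be the component of $(0,1)\setminus\{U_1,\dots,U_{n-1}\}$ that contains $U_n$. A later key is compared with $U_n$ exactly when it falls in $G_n$. Therefore
\[
\Theta_n:=P_n-P_{n-1}=\int_{G_n}\tilde b(U_n,v)\,dv=\sum_{w:\,U_n\in J_w}|G_n\cap J_w|.
\]
Let $\Theta_n^+$ be the part of the integral with $v>U_n$. Given $U_n=u$, the point $u+s<1$ lies in $G_n$ with probability $(1-s)^{n-1}$. By the Cauchy--Schwarz and Hardy inequalities,
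\[
\sum_n\EE[(\Theta_n^+)^2\mid U_n=u]=2\int e_u(s)\Bigl(\frac1s\int_0^se_u\Bigr)ds\le4\int e_u(s)^2\,ds.
\]
The left part is similar, so $\sum_n\EE\Theta_n^2<\infty$.

Put $\cE_n:=\sum_w\sum_g|g|\ln(p_w/|g|)$, where $g$ runs over the intervals into which $U_1,\dots,U_n$ cut $J_w$. Then
\[
\cE_n-\cE_{n-1}=\sum_{w:\,U_n\in J_w}|G_n\cap J_w|\,\eta(x_w)\in[0,\Theta_n],
\]
where $x_w$ is the relative position of $U_n$ in $G_n\cap J_w$. Since $\int_0^1(1-2\eta)=0$, the sequence $M_n:=P_n-2\cE_n$ is a martingale with mean zero. (For a single $w$, its increments are the terms of R\"osler's series \cite{Rosler} for the \QS\ limit.) We have $|M_n-M_{n-1}|\le\Theta_n$, so $M_n$ converges almost surely.

Finally, $\cE_n$ is a symmetric function of $U_1,\dots,U_n$. The Efron--Stein inequality gives $\Var\cE_n\le n\,\EE\Theta_n^2$, so $\sum_n(\cE_n-\EE\cE_n)^2/n<\infty$ almost surely. By Kronecker's lemma and the Cauchy--Schwarz inequality, $n^{-1}\sum_{i<n}|\cE_i-\EE\cE_i|\to0$ almost surely. Since $P_i-\EE P_i=M_i+2(\cE_i-\EE\cE_i)$, the second average converges.
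\end{proof}

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem~\ref{T:as}\textup{(a)}]
By Lemma~\ref{L:reduce} and symmetry, it is enough to show that $\EE b^2<\infty$ and that $\Lambda_n:=\Lambda_n^+$ is good.

\smallskip
\emph{Suppose first that $H(F)<\infty$.} Call $w$ \emph{heavy} if $p_w>2^{-|w|/2}$, and \emph{light} otherwise. Let $h_k$ be the sum of $p_w$ over the heavy words of length $k$. Their intervals $I_w$ have total length at most $2^{-k/2}$, so
\[
h_k\le2^{-k/4}+\PP\bigl(f(X_1)>2^{k/4}\bigr).
\]
Thus $\sum_kh_k<\infty$. Since $q_k\le h_k^2+2^{-k/2}$, we get $\|b\|_2\le\sum_kq_k^{1/2}<\infty$.

Write $\Lambda_n=\sum_w\lambda_{w,n}$, where $\lambda_{w,n}$ indicates that $U_n$ and its right neighbor both lie in $J_w$. Then $\EE\lambda_{w,n}\le\min(p_w,np_w^2)$. We split the sum into three parts, and use the triangle inequality for the norm $\|D\|_*:=(\sum_nn^{-2}\EE D_n^2)^{1/2}$.
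\begin{itemize}
\item The part with $w$ heavy and $n\le1/p_w$ satisfies the first condition in \eqref{good}, with sum at most $\sum_kh_k$.
\item For heavy $w$, the sequence $\lambda_{w,n}\one[n>1/p_w]$ has norm at most $\sqrt2\,p_w$. These norms are summable.
\item The sum of $\lambda_{w,n}$ over the light words of length $k$ is an indicator with mean at most $\min(1,n2^{-k/2})$. Its norm is $O(\sqrt{k+1}\,2^{-k/4})$, which is summable in $k$.
\end{itemize}
So all three parts are good.

\smallskip
\emph{Suppose next that $\EE[b^2\ln\ln(b+2)]<\infty$.} The variable $\Lambda_n$ is either $0$ or one of the $\tilde b(U_i,U_n)$, $i<n$. Hence $\EE g(\Lambda_n)\le n\,\EE g(b)$ whenever $g\ge0$ and $g(0)=0$. With $d_n:=n/\ln(n+2)$, this gives
\begin{gather*}
\sum_nn^{-1}\EE[\Lambda_n;\,\Lambda_n>n]\le\EE b^2,\\
\sum_nn^{-2}\EE[\Lambda_n^2;\,d_n<\Lambda_n\le n]\le\EE\Bigl[b^2\sum_{n:\,d_n<b\le n}\frac1n\Bigr]\le C\,\EE[b^2\ln\ln(b+2)].
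\end{gather*}
By \eqref{good}, it remains to treat $\Lambda_n':=\Lambda_n\one[\Lambda_n\le d_n]$.

For fixed $K$ put
\[
g_K(u):=\int_0^1\tilde b(u,v)^2\ln\ln\bigl(\tilde b(u,v)+2\bigr)\,\one[\tilde b(u,v)>K]\,dv.
\]
Separating the values at most $n^{1/4}$ from the others, we have for $n>K^4$
\[
\EE[(\Lambda_n')^2\mid\cF_{n-1}]\le n^{1/2}+\frac1{\ln\ln(n^{1/4}+2)}\sum_{i<n}g_K(U_i).
\]
Apply the strong law of large numbers and then let $K\to\infty$. The left side is seen to be $o(n/\log\log n)$ almost surely.

Consider the martingale $\sum_{i\le n}(\Lambda_i'-\EE[\Lambda_i'\mid\cF_{i-1}])$ up to time $2^m$. Its increments are bounded by $\Delta:=C2^m/m$, and the sum of their conditional variances is almost surely $o(4^m/\log m)$. By Freedman's inequality \cite{Freedman}, the probability that the martingale reaches absolute value $x$ while this sum is at most $v$ does not exceed $2\exp\{-x^2/[2(v+\Delta x)]\}$. For $x=\eps2^m$ and $v=\eps^24^m/(8\ln m)$, the bound is at most $2m^{-2}$ when $m$ is large. The Borel--Cantelli lemma now shows that $(\Lambda_n')$ is good.
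\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{T:as}\textup{(b)}]
Let $3\le l_1<l_2<\cdots$ be integers, to be chosen successively and very large. Put $\eps_j:=2^{-l_j}$ and $L_j:=\lceil(\eps_j\ln l_j)^{-1/2}\rceil$. Form a key from independent fair bits by inserting $L_j$ zeros after the $l_j$th fair bit, for every $j$. With a superscript $0$ referring to the fair bits alone,
\begin{equation}\label{stages}
b=b^0+\sum_jL_j\one[b^0>l_j],\qquad B_n=B_n^0+\sum_jL_jZ_j(n).
\end{equation}
Here $Z_j(n)$ counts the comparisons between keys whose first $l_j$ fair bits agree. If $L_{j+1}\ge2L_j$ for all $j$, then
\[
\EE[b^2\psi(b)]\le9\,\EE[(b^0)^2\psi(3b^0)]+9\sum_j\eps_jL_j^2\,\psi(3L_j).
\]
The first term is finite because $b^0$ is geometric. Since $\eps_jL_j^2\sim1/\ln l_j$ and $\ln\ln L_j\sim\ln l_j$, the series converges if the $l_j$ grow fast enough.

Fix $l_1,\dots,l_{j-1}$ and let $l_j\to\infty$. Write $\eps:=\eps_j$ and $N:=\lfloor\eps^{-3/5}\rfloor$, so that $N^3\eps^2\to0$. The first $l_j$ fair bits place each key in one of $1/\eps$ equally likely cells. Two keys in the same cell are compared unless a third lies between them. So, with $t_n:=\eps\binom n2$, we have $\EE Z_j(n)=t_n+o(1)$ uniformly for $n\le N$.

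With probability $1-o(1)$ no cell receives three of the first $N$ keys. In that case, for all $n\le N$, $Z_j(n)$ equals the number $Z'(n)$ of the first $n$ keys that land in an occupied cell. Given the past, key $n$ does so with probability $\eps[n-1-Z'(n-1)]$. This Bernoulli law is within total variation distance $\eps Z'(n-1)+\eps^2n^2$ of the Poisson law with mean $\eps(n-1)$. The expected sum of these distances is $O(N^3\eps^2)$. Hence there is a coupling with a unit Poisson process $\Pi$ under which, with probability $1-o(1)$, $Z_j(n)=\Pi(t_n)$ for all $n\le N$. On this event, uniformly in the window $\eps^{-1/2}\le n\le N$,
\begin{equation}\label{window}
\frac{L_j[Z_j(n)-\EE Z_j(n)]}n=(1+o(1))\,\frac{\Pi(t_n)-t_n+o(1)}{\sqrt{2t_n\ln l_j}}.
\end{equation}

In the window, $t_n$ runs in steps of size $o(1)$ from $\frac12+o(1)$ to $T:=t_N$, and $\ln\ln T\sim\ln l_j$. The Darling--Erd\H{o}s theorem \cite{DE} implies that
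\[
\max_{k=1,\dots,\lfloor T\rfloor}\frac{\Pi(k)-k}{\sqrt{2k\ln\ln T}}\to1\quad\text{in probability.}
\]
Since $\Pi$ is nondecreasing, the maximum of \eqref{window} over the window is at least $1-o(1)$ in probability. Its value at the start of the window tends to $0$ in probability.

The other terms in \eqref{stages} do not cancel this oscillation. The sum $B_n^0+\sum_{i<j}L_iZ_i(n)$ is the bit count for a bounded density. By part~(a) it converges almost surely after centering and division by $n$, so its oscillation over the window tends to $0$. The sum $\sum_{i>j}L_iZ_i(n)$ is nonnegative and nondecreasing in $n$. Its mean at $n=N$ is at most $N^2\sum_{i>j}L_i\eps_i$, which the later choices make as small as we please.

We can therefore choose the $l_j$ so that $Y_n$ oscillates by more than $\frac12$ over the $j$th window with probability at least $1-2^{-j}$. By the Borel--Cantelli lemma, $Y_n$ almost surely diverges.
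\end{proof}

\appendix
\section{Evaluation of the covariance integral}\label{S:app}

We prove \eqref{xirho}. Let $E(t):=\int_0^1x(x+t)^{-1}\,dx$. The three terms of the triple integral in \eqref{xi} equal, respectively,
\[
2E(t),\qquad2E(t)-t\ln^2(1+1/t),\qquad-4\int_0^1\frac{\eta(x)}{x+t}\,dx.
\]
For the second, write $x/(x+t)=1-t/(x+t)$. For the third, use $\int_0^x\int_x^1(y-v)^{-1}\,dy\,dv=\eta(x)$. With $z:=1/(1+t)$ we thus have
\[
\xi(t)=\int_0^1\frac{6x-4\eta(x)}{x+t}\,dx-\frac{1-z}z\ln^2(1-z).
\]
Now use the expansions
\[
\frac1{x+t}=\sum_{k\ge0}(1-x)^kz^{k+1},\qquad\ln^2(1-z)=\sum_{k\ge1}\frac{2H_k}{k+1}z^{k+1}
\]
and the integrals
\[
\int_0^1x(1-x)^k\,dx=\frac1{(k+1)(k+2)},\qquad\int_0^1\eta(x)(1-x)^k\,dx=\frac{H_{k+1}}{(k+1)(k+2)}.
\]
They give
\[
\xi(t)=-\sum_{k\ge0}\frac{2\,[H_{k+1}+(k+1)^{-1}-2]}{(k+1)(k+2)}\,z^{k+1}.
\]
The terms with $k=0$ and $k=1$ vanish. Since $dz/dt=-z^2$, the right side is $\frac d{dt}\rho(z)$, which proves the first identity in \eqref{xirho}.

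For the second, put $u_k:=1/[k(k+1)(k+2)]$. Partial fractions and summation by parts give
\[
\sum_{k\ge1}u_k=\frac14,\qquad\sum_{k\ge1}\frac{u_k}{k+1}=\frac74-\frac{\pi^2}6,\qquad\sum_{k\ge1}u_kH_{k+1}=\frac54-\frac{\pi^2}{12}.
\]
Hence $\rho(1)=5-\pi^2/2$.

\end{document}
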